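\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\les}{\lesssim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\bh}{\mathbf h}
\newcommand{\be}{\mathbf e}
\newcommand{\tO}{\widetilde O}

\begin{document}

\title[Dispersive estimates for graphene with defects]{Dispersive estimates for graphene with defects}
\author{Claude}
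\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the tight-binding Hamiltonian of graphene, possibly strained, with an arbitrary rapidly decaying self-adjoint perturbation. We show that the $\ell^1\to\ell^\infty$ norm of the evolution on the continuous spectrum has one of only two decay rates. It is comparable to the free rate $t^{-2/3}$ unless there is a p-wave resonance at the Dirac energy or at a band edge, and in that case it is comparable to $1/\log t$. No assumption is made on eigenvalues or on the van Hove energies. A single impurity of any strength, or a divacancy, preserves the free rate, while a single vacancy gives the logarithmic one.
\end{abstract}

\maketitle

\section{Introduction}

We study the discrete Schr\"odinger equation
\begin{equation}\label{eq:schr}
i\partial_t\psi(x,t)=H\psi(x,t),\qquad H=H_0+V,\qquad x\in\Lambda,
\end{equation}
where $\Lambda$ is the honeycomb lattice. We realize it as
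$$
\Lambda=\Lambda_0\cup\Lambda_1,\qquad \Lambda_j=\{x\in\Z^3:\sigma(x)=j\},\qquad \sigma(x)=x_1+x_2+x_3 .
$$
The free operator has kernel $H_0(x,y)=\gamma_j$ if $x-y=\pm e_j$, and $H_0(x,y)=0$ otherwise. The hopping amplitudes $\gamma_1,\gamma_2,\gamma_3>0$ are assumed to be the sides of a nondegenerate triangle. This is exactly the range in which the two bands of $H_0$ meet in Dirac cones. Equal amplitudes describe graphene, and unequal ones describe uniformly strained graphene. With $E=\gamma_1+\gamma_2+\gamma_3$, the spectrum of $H_0$ is $[-E,E]$. Its thresholds are the band edges $\pm E$, the Dirac energy $0$, and the van Hove energies $\pm(E-2\gamma_j)$.

Throughout, $V$ is a self-adjoint operator on $\ell^2(\Lambda)$ whose kernel satisfies
\begin{equation}\label{eq:V}
|V(x,y)|\le C_N\la x\ra^{-N}\la y\ra^{-N}\quad\text{for every }N .
\end{equation}
This includes rapidly decaying potentials, local changes of the bonds such as the Stone--Wales defect, and vacancies. We say that $H$ has a \emph{p-wave resonance} at $\mu\in\{0,\pm E\}$ if the equation $H\psi=\mu\psi$ has a solution which tends to zero at infinity but is not in $\ell^2$. We write $P_{ac}$ for the projection onto the absolutely continuous subspace of $H$, and $\|K\|_{1\to\infty}=\sup_{x,y}|K(x,y)|$. The notation $a\pm$ stands for $a\pm\epsilon$ with $\epsilon>0$ arbitrarily small.

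Our first theorem says that only these resonances can change the free decay rate.

\begin{theorem}\label{th:main}
The operator $H$ has finitely many eigenvalues, counted with multiplicity, and no singular continuous spectrum. If there is no p-wave resonance at $0$, $E$ or $-E$, then
$$
\|e^{-itH}P_{ac}\|_{1\to\infty}\approx |t|^{-2/3},\qquad |t|\ge2 .
$$
\end{theorem}

There is no smallness or genericity assumption. Eigenvalues are allowed anywhere, including at the thresholds, and so are resonances with bounded non-decaying states. By \cite{KT}, the theorem yields the $L^q_t\ell^r_x$ Strichartz estimates for $e^{-itH}P_{ac}$ when $q,r\ge 2$ and $\frac1q+\frac2{3r}\le\frac13$. The second theorem describes the remaining case.

\begin{theorem}\label{th:res}
For $\mu\in\{0,\pm E\}$ there are bounded kernels $\Pi_\mu$ of finite rank, with $(H-\mu)\Pi_\mu=0$, such that
$$
\Big\|e^{-itH}P_{ac}-\frac1{\log t}\sum_{\mu\in\{0,\pm E\}}e^{-i\mu t}\,\Pi_\mu\Big\|_{1\to\infty}\les\frac1{\log^2t},\qquad t\ge2 .
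$$
One has $\Pi_\mu\neq0$ if and only if there is a p-wave resonance at $\mu$. If there is such a resonance, then $\|e^{-itH}P_{ac}\|_{1\to\infty}\approx1/\log|t|$ for large $|t|$.
\end{theorem}

Both alternatives occur for the simplest defects. For a finite set of vacancies $\Omega\subset\Lambda$, let $H_\Omega$ be the restriction of $H_0$ to $\ell^2(\Lambda\setminus\Omega)$.

\begin{corollary}\label{cor:ex}
The rate is $|t|^{-2/3}$ for a real potential of any strength supported at one site, and for $H_\Omega$ when $\Omega$ is a pair of adjacent sites. The rate is $1/\log|t|$ for $H_\Omega$ when $\Omega$ is a nonempty subset of one sublattice, and in particular for a single vacancy.
\end{corollary}

We approach \eqref{eq:schr} through the resolvent $R(z)=(H-z)^{-1}$. Since $R(z)=i\int_0^\infty e^{isz}e^{-isH}ds$ for $\operatorname{Im}z>0$, we have for $\chi\in C_c^\infty(\R)$, $t\ge2$ and every $N$,
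\begin{equation}\label{eq:stone}
e^{-itH}\chi(H)=\frac1{2\pi i}\lim_{\eps\to0^+}\int_\R e^{-it\lambda}\chi(\lambda)R(\lambda+i\eps)\,d\lambda+O(t^{-N}).
\end{equation}
The error is measured in the $\ell^2$ operator norm, which dominates $\|\cdot\|_{1\to\infty}$.

For the free equation on $\Z^d$, the rate $|t|^{-d/3}$ is due to Stefanov and Kevrekidis \cite{SK}. Potentials on $\Z$ are treated in \cite{PS,CT,EKT}. On $\Z^2$, Komech, Kopylova and Vainberg \cite{KKV} proved weighted $\ell^2$ decay for generic finitely supported potentials. The very recent papers \cite{CHY,Z2} give threshold expansions and decay estimates on $\Z^3$ and $\Z^2$, and \cite{Zd} shows that the sharp rate is stable on $\Z^d$ for $d\ge3$. These operators have a single smooth band and no conical points.

On the honeycomb lattice the closest result is that of Hong, Tadano and Yang \cite{HTY}, who proved the $O(|t|^{-2/3})$ bound for $V=0$ and equal amplitudes. The spectral and scattering theory of perturbed lattices is developed in \cite{AIM,PR}. The slowly decaying zero mode created by a vacancy is well known in physics, see \cite{PLC}. To our knowledge, no $\ell^1\to\ell^\infty$ decay estimate for a perturbed honeycomb lattice was known.

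Near the band edges and the Dirac energy, $H$ resembles the planar Schr\"odinger and massless Dirac operators. For their dispersive estimates, and for the role of p-wave resonances, see \cite{Sc,EG1,EGG}. We use a fact from the planar theory, namely that the threshold term $1/\log\zeta$ produces the integrable decay $1/(t\log^2t)$. It goes back to Murata \cite{Mu}, and our Lemma~\ref{lem:mult}(b) follows the arguments of Erdo\u gan and Green \cite{EG2} and of Erdo\u gan, Green and Toprak \cite{EGT}.

The main difficulty lies at the van Hove energies. For equal amplitudes, these are also the energies of the waves that decay most slowly, so no logarithm may be lost there. Estimating the scattered wave by absolute values does lose one. We avoid the loss by bounding the free kernel in the Fourier algebra of time intervals of length $t^{1/3}$, and pairing this bound with an $L^\infty$ bound in the energy variable. We also show that every singularity of the perturbed resolvent at these energies is harmless. We have not tried to weaken \eqref{eq:V}.

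In Section~\ref{sec:res} we expand the resolvent near each point of the spectrum. In Section~\ref{sec:disp} we prove the results stated above, treating the two kinds of energies separately. Section~\ref{sec:tech} contains the bounds on the free kernel and the integral estimates used in Section~\ref{sec:disp}.

\section{Resolvent expansions near the thresholds}\label{sec:res}

Let $\cS$ be the space of rapidly decreasing functions on $\Lambda$, and let $f\otimes g$ be the kernel $f(x)g(y)$. Put $x'=(x_1,x_2)$. The Fourier transform $\hat f:\T^2\to\C^2$ has components $\sum_{x\in\Lambda_j}e^{-i\xi\cdot x'}f(x)$, $j=0,1$. It turns $H_0$ into multiplication by
$$
\bh(\xi)=\begin{pmatrix}0&w\\ \bar w&0\end{pmatrix},\qquad w=\sum_{j=1}^3\gamma_je^{i\theta_j},\qquad \theta=(\xi_1,\xi_2,0).
$$
The eigenvalues of $\bh$ are $\pm\omega$, where $\omega=|w|$. The function $w$ vanishes at exactly two points, the Dirac points, and it is a local diffeomorphism at each of them. Elsewhere we put $\alpha_j=\theta_j-\arg w$ and $v_j=-\gamma_j\sin\alpha_j$, so that
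\begin{equation}\label{eq:vel}
\sum_j\gamma_je^{i\alpha_j}=\omega,\qquad v_1+v_2+v_3=0,\qquad \nabla\omega=(v_1,v_2).
\end{equation}
At a critical point of $\omega$ we therefore have $e^{i\alpha_j}=\varsigma_j\in\{\pm1\}$. There are four such points, and the Hessian of $\omega^2$ at each has determinant $4\varsigma_1\varsigma_2\varsigma_3\gamma_1\gamma_2\gamma_3\,\omega$. Hence $\xi=0$ is a nondegenerate maximum with value $E$, and the other three points are nondegenerate saddles with values $E-2\gamma_j$.

The eight functions $\phi_\varsigma(x)=\varsigma_1^{x_1}\varsigma_2^{x_2}\varsigma_3^{x_3}$ are linearly independent on $\Lambda$, and $H_0\phi_\varsigma=(\varsigma\cdot\gamma)\phi_\varsigma$. Let $\Sigma(\mu)$ be the set of those with $\varsigma\cdot\gamma=\mu$. It is empty unless $\mu$ is a nonzero threshold. Let $\be=2^{-1/2}(w/\omega,1)^T$ be the eigenvector of the upper band, and put $g^+=\be^*\hat g$. At the critical point $\xi_\phi$ that corresponds to $\phi=\phi_\varsigma$,
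\begin{equation}\label{eq:crit}
|g^+(\xi_\phi)|=2^{-1/2}|\la\phi,g\ra| .
\end{equation}

Two symmetries will be used. First, with $U=(-1)^{\sigma(x)}$, the operator $H^\flat=-U\overline HU$ is of the same form as $H$, and $e^{-itH^\flat}=U\,\overline{e^{-itH}}\,U$. It therefore suffices to treat nonnegative energies. Second, $H_0$ is real and symmetric, so transposition replaces $V$ by $\overline V$. Statements about the columns of the kernels below thus apply to their rows as well, with $\overline H$ in place of $H$.

For the rest of this section we fix $\lambda_0\in[0,E]$ and write
$$
\zeta=z-\lambda_0,\qquad L=\log\zeta,\qquad 0<|\zeta|\ll1,\qquad 0\le\arg\zeta\le\pi .
$$
On the real axis, resolvents mean boundary values from above. We write $f=\tO(|\zeta|^a)$ if $|\partial_z^jf|\les|\zeta|^{a-j}$ for $j=0,1,2$. We often use the following observation.
\begin{equation}\label{eq:star}
\parbox{0.85\textwidth}{A rational function of $L$ which is $O(\eps^c)$ on $\zeta=i\eps$, for some $c>0$, vanishes identically.}
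\end{equation}

\begin{lemma}\label{lem:R0}
The free resolvent satisfies
$$
R_0(z)=\sum_{k=0}^2\zeta^k(LA_k+B_k)+\tO(|\zeta|^{3-}),
$$
where the kernels $A_k,B_k$ and the constant in the remainder are $O(\la x-y\ra^{M_0})$ for some fixed $M_0$. The kernel $A_0$ is a linear combination of the kernels $\phi\otimes\phi$ with $\phi\in\Sigma(\lambda_0)$.
\end{lemma}

\begin{proof}
We claim that for $t\ge1$
$$
e^{-itH_0}(x,y)=\sum_{\mu}e^{-i\mu t}\sum_{k=1}^4C_{\mu,k}(x,y)t^{-k}+O(t^{-5}\la x-y\ra^{M_0}),
$$
where $\mu$ runs over the thresholds, $C_{\mu,k}=O(\la x-y\ra^{M_0})$, and $C_{\mu,1}$ is a combination of the $\phi\otimes\phi$ with $\phi\in\Sigma(\mu)$. Away from the Dirac points this is the stationary phase expansion, with $e^{i\xi\cdot(x'-y')}$ regarded as part of the amplitude. Near a Dirac point we use $w=\lambda e^{i\alpha}$ as a coordinate, with $\lambda>0$ for the upper band and $\lambda<0$ for the lower one. The contribution becomes $\int_\R e^{-it\lambda}|\lambda|b(\lambda)\,d\lambda$ with $b\in C_c^\infty(\R)$, and its expansion begins with $t^{-2}$.

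Now take the Laplace transform. The integral $\int_1^\infty e^{i\zeta t}t^{-k}dt$ is a constant multiple of $\zeta^{k-1}L$ plus an entire function. The transform of the remainder is $C^3$ on the closed upper half-plane. Taylor's formula completes the proof.
\end{proof}

We write the perturbed resolvent as
\begin{equation}\label{eq:RT}
R=R_0-R_0TR_0,\qquad T=V-VRV=(1+VR_0)^{-1}V .
\end{equation}
Note that $R_0T=RV$ and $T=V-VR_0T$. Fix a large $M$, and let $X$ be the space with norm $\sup_x\la x\ra^M|f(x)|$. Expansions of $T$ are understood in the norm $\sup_{x,y}\la x\ra^M\la y\ra^M|T(x,y)|$. By a \emph{rational kernel} we mean a finite sum of rapidly decreasing kernels multiplied by scalar rational functions of $L$. Let $P$ be the eigenprojection of $H$ at $\lambda_0$, possibly zero.

Expansions of the next type, with coefficients rational in $L$, are classical in two dimensions, see \cite{Va,JN,CD}. We include a short proof.

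\begin{lemma}\label{lem:T}
There are rational kernels $r,r_0$ such that
$$
T(z)=\zeta^{-1}r(L)+r_0(L)+\tO(|\zeta|^{1-}).
$$
The kernel $r$ is bounded as $L\to\infty$, and $r(\infty)=VPV$. The values of $r$, and the differences of values of $r_0$, have finite rank.
\end{lemma}

\begin{proof}
Let $W=1+VR_0$, acting on $X$. Since $W^{-1}=1-VR$, we have $\|W^{-1}\|\les1/\eps$ on $\zeta=i\eps$. Let $W_*$ be obtained from $W$ by dropping the remainder in Lemma~\ref{lem:R0}. A Neumann series gives the same bound for $W_*^{-1}$.

Choose $F_0$ of finite rank with $\|VB_0-F_0\|<\frac12$. Then
$$
W_*=G(\zeta,\zeta L)+F_0+LVA_0,
$$
where $G$ is a polynomial in its two arguments and $G(0,0)$ is invertible. Write $F_0+LVA_0=YC(L)$, where $Y:\C^d\to X$ is fixed and $C(L):X\to\C^d$ is affine in $L$. Then $W_*$ is invertible exactly when the $d\times d$ matrix $1+CG^{-1}Y$ is, and
\begin{equation}\label{eq:wood}
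W_*^{-1}=G^{-1}-G^{-1}Y(1+CG^{-1}Y)^{-1}CG^{-1}.
\end{equation}
For small $\zeta$ in the sector $-1<\arg\zeta<\pi+1$, the operator $G^{-1}$ and the entries and determinant of this matrix are convergent series $\sum_{k\ge0}\zeta^kp_k(L)$. Here the $p_k$ are polynomials of degree at most $k+d$. The determinant does not vanish on $\zeta=i\eps$, so one of its coefficients is a nonzero polynomial. By Cramer's rule, $W_*^{-1}$ has an asymptotic expansion $\sum_{k\ge-k_0}\zeta^kc_k(L)$ with rational coefficients. Cauchy's estimates allow us to differentiate it.

The bound $\|W_*^{-1}\|\les1/\eps$ and \eqref{eq:star} show that $c_k=0$ for $k<-1$, and that $c_{-1}$ is bounded at infinity. Hence $W_*^{-1}(W-W_*)=\tO(|\zeta|^{2-})$, and $W^{-1}=W_*^{-1}+\tO(|\zeta|^{1-})$. Multiplying by $V$ on the right gives the expansion of $T$.

By \eqref{eq:star} the coefficients do not depend on $M$, so they are rapidly decreasing. The statement about ranks follows from \eqref{eq:wood}, since $G^{-1}$ contributes only the constant $G(0,0)^{-1}$ to $c_{-1}$ and $c_0$. Finally, $\zeta R\to-P$ strongly on $\zeta=i\eps$, which gives $r(\infty)=VPV$.
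\end{proof}

\begin{corollary}\label{cor:spec}
$H$ has finitely many eigenvalues, each of finite multiplicity, and no singular continuous spectrum.
\end{corollary}

\begin{proof}
By \eqref{eq:RT} and the two lemmas, the kernel of $R$ has continuous boundary values in a punctured neighborhood of $\lambda_0$, so the spectrum there is purely absolutely continuous. Since $VPV$ has finite rank, so does $VP$. As $H_0$ has no eigenvalues, $V$ is injective on the range of $P$, and hence $P$ has finite rank. The spectrum outside $[-E,E]$ is discrete, and we conclude by compactness.
\end{proof}

To obtain finer information we use positivity. For $z=\lambda_0+i\eps$ put $q_\eps(g)=\eps\|R_0(z)g\|_2^2$. From $R_0T=RV$ we get, for bounded $f$,
\begin{equation}\label{eq:opt}
q_\eps(Tf)=\operatorname{Im}\la Vf,RVf\ra=-\operatorname{Im}\la f,Tf\ra .
\end{equation}
By Plancherel's theorem,
\begin{equation}\label{eq:theta}
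q_\eps(g)\gtrsim\int_{\T^2}|g^+|^2\,\Theta_\eps\,d\xi,\qquad \Theta_\eps=\frac{\eps}{(\omega-\lambda_0)^2+\eps^2}.
\end{equation}

We begin with the energies at which $\{\omega=\lambda_0\}$ is a curve. The division argument in part (i) is standard, compare \cite{KV,AIM}.

\begin{prop}\label{prop:int}
Let $0<\lambda_0<E$ and $\cN=(H_0-\lambda_0)\cS$.
\begin{enumerate}
\item[(i)] Every eigenfunction of $H$ at $\lambda_0$ belongs to $\cS$.
\item[(ii)] If $\lambda_0$ is not an eigenvalue, then
$$
T(z)=LT_{-1}+T_0+T_1(z),\qquad T_1(z)=r_1(L)+\tO(|\zeta|^{1-}),
$$
where $r_1$ is a rational kernel vanishing at infinity and $T_0$ is rapidly decreasing. The kernel $T_{-1}$ is a finite sum of terms $g\otimes g'$ with $g,g'\in\cN$. For $\phi,\phi'\in\Sigma(\lambda_0)$,
\begin{equation}\label{eq:T0}
\la\phi',T_0\phi\ra=0,\qquad T_0\phi\in\cN,\qquad T_0^t\phi\in\cN .
\end{equation}
\end{enumerate}
\end{prop}

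\begin{proof}
The curve $\Gamma=\{\omega=\lambda_0\}$ is smooth except at the saddles that lie on it. Near such a saddle, $\omega-\lambda_0$ is the product of two coordinate functions. So if $g\in\cS$ and $g^+$ vanishes at the regular points of $\Gamma$, then $(\bh-\lambda_0)^{-1}\hat g$ is smooth, that is, $g\in\cN$.

If $\psi$ is an eigenfunction, then $g=-V\psi\in\cS$ and $g^+/(\omega-\lambda_0)\in L^2$. Hence $g=(H_0-\lambda_0)u$ with $u\in\cS$, and $\psi=u$. This proves (i).

For (ii) we work on $\zeta=i\eps$ and use two consequences of \eqref{eq:theta}. Near a regular point of $\Gamma$, the measures $\Theta_\eps d\xi$ converge to a positive multiple of arc length. Therefore
\begin{equation}\label{eq:lim}
g_\eps\to g\text{ in }X,\quad g\in\cS,\quad q_\eps(g_\eps)\to0\qquad\Longrightarrow\qquad g\in\cN .
\end{equation}
Next, the integral of $\Theta_\eps$ over the disc of radius $\eps^{1/4}$ about a saddle on $\Gamma$ is comparable to $|L|$. With \eqref{eq:crit} this gives
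\begin{equation}\label{eq:sad}
|L|\,|\la\phi,g\ra|^2\les q_\eps(g)+\eps^{1/3}\|g\|_X^2,\qquad\phi\in\Sigma(\lambda_0).
\end{equation}

Suppose that $T$ is unbounded as $\eps\to0$. By Lemma~\ref{lem:T}, there is an unbounded function $\kappa$, of the form $\zeta^{-1}L^m$ or $L^m$, such that $T/\kappa\to T_*\ne0$. The kernel $T_*$ is rapidly decreasing and has finite rank. For bounded $f$ let $g_\eps=Tf/\kappa$ and $g=T_*f$. By \eqref{eq:opt}, $q_\eps(g_\eps)\les1/|\kappa|$. Hence \eqref{eq:lim} gives $g=(H_0-\lambda_0)u$ with $u\in\cS$.

If $\kappa\neq L$, then $L/\kappa\to0$, and \eqref{eq:sad} gives $LA_0g_\eps\to0$. By Lemma~\ref{lem:R0}, $R_0(z)g_\eps\to u$ with polynomial weights. Passing to the limit in $g_\eps+VR_0g_\eps=Vf/\kappa$, we find $(H-\lambda_0)u=0$. So $u=0$ for every $f$, which contradicts $T_*\neq0$. Thus $\kappa=L$.

This proves the expansion, with $T_{-1}=T_*$ if $T$ is unbounded and $T_{-1}=0$ otherwise. The columns of $T_{-1}$ lie in $\cN$, and by symmetry so do its rows.

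In particular $T_{-1}\phi=0$ for $\phi\in\Sigma(\lambda_0)$, so $T\phi\to T_0\phi$ in $X$. Then $q_\eps(T\phi)$ is bounded by \eqref{eq:opt}, and \eqref{eq:sad} gives $\la\phi',T_0\phi\ra=0$. Using \eqref{eq:opt} again, we see that $q_\eps(T\phi)\to0$. So $T_0\phi\in\cN$ by \eqref{eq:lim}. The same argument applies to the transpose.
\end{proof}

We turn to $\lambda_0\in\{0,E\}$, where $\{\omega=\lambda_0\}$ is a finite set. Let $\rho(\xi)$ be the distance to it. Suppose that $g\in\cS$ is orthogonal to $\Sigma(\lambda_0)$. For $\lambda_0=E$ this means $\sum_xg(x)=0$, and for $\lambda_0=0$ it is no condition. Then $\psi=B_0g=\lim_{\eps\to0}R_0(\lambda_0+i\eps)g$ has Fourier transform $(\bh-\lambda_0)^{-1}\hat g$, and
\begin{equation}\label{eq:symb}
|\partial^\alpha\hat\psi(\xi)|\les\rho(\xi)^{-d-|\alpha|}
\end{equation}
with $d=1$. In particular $\hat\psi\in L^1$, and $\psi$ tends to zero at infinity. Moreover, $\psi\in\ell^2$ exactly when $\hat g$ vanishes at both Dirac points (for $\lambda_0=0$), or $\nabla g^+(0)=0$ (for $\lambda_0=E$). In that case \eqref{eq:symb} holds with $d=0$. We also have
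\begin{equation}\label{eq:Rpsi}
R_0(z)g=\psi+\zeta R_0(z)\psi .
\end{equation}
We call a solution of $H\psi=\lambda_0\psi$ \emph{decaying} if it tends to zero at infinity.

\begin{prop}\label{prop:edge}
Let $\lambda_0\in\{0,E\}$.
\begin{enumerate}
\item[(i)] The decaying solutions are the functions $B_0g$, where $g\in\cS$ is orthogonal to $\Sigma(\lambda_0)$ and $g+VB_0g=0$.
\item[(ii)] We have a finite sum $r(L)=\sum_ar_a(L)\,g_a\otimes g_a'$, where the $r_a$ are rational and bounded at infinity. The functions $g_a$ and $\overline{g_a'}$ are as in \textup{(i)}.
\item[(iii)] Put $\psi_a=B_0g_a$, $\psi_a'=B_0g_a'$ and $Z(L)=-\sum_ar_a(L)\,\psi_a\otimes\psi_a'$. Then
$$
Z(L)=-P+L^{-1}\Pi+O(|L|^{-2}).
$$
If there is no p-wave resonance at $\lambda_0$, then $Z\equiv-P$. If there is one, then $\Pi\neq0$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Each such $B_0g$ is a decaying solution. Conversely, let $\psi$ be a decaying solution and put $g=-V\psi$.

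Suppose that $\lambda_0=E$. Let $\beta$ be a smooth function on $\R^3$ which is constant in the direction $(\gamma_1,\gamma_2,\gamma_3)$, compactly supported modulo that direction, and equal to $1$ near $0$. Put $\beta_n=\beta(\cdot/n)$. The first order Taylor terms in $(H_0-E)\beta_n$ cancel. This function is therefore $O(n^{-2})$, and it is supported on $O(n^2)$ sites with $|x|\approx n$. It follows that
$$
\sum_xg(x)=\lim_{n\to\infty}\la(H_0-E)\beta_n,\psi\ra=0 .
$$
For either value of $\lambda_0$, the function $\psi-B_0g$ now solves the free equation and tends to zero. Its Fourier transform is supported on a finite set, so it vanishes.

(ii) Let $\zeta=i\eps$ and $g_\eps=\zeta T\delta_y$. By \eqref{eq:opt}, $q_\eps(g_\eps)\les\eps$. If $\lambda_0=E$, then $\Theta_\eps\gtrsim1/\eps$ on the disc $|\xi|\le\eps^{1/2}$, and \eqref{eq:theta} gives $\sum_xg_\eps(x)=O(\eps^{1/2})$. By \eqref{eq:star}, the columns of $r(L)$ are orthogonal to $\Sigma(\lambda_0)$. In particular $A_0r(L)=0$ for both values of $\lambda_0$. The identity $T=V-VR_0T$ and \eqref{eq:star} then give $r(L)+VB_0r(L)=0$. The rows are treated by symmetry. It remains to choose bases of the finite-dimensional spaces spanned by the columns and by the rows.

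(iii) By \eqref{eq:RT} and (ii), on $\zeta=i\eps$ we have
\begin{equation}\label{eq:zR}
\zeta R(z)=Z(L)+O(\eps^{1-}),
\end{equation}
with an error kernel of polynomial growth. Hence $Z(\infty)=-P$.

Assume that there is no resonance. Then the $\psi_a$ are eigenfunctions, and the $\hat\psi_a$ are bounded. Note that $\|R_0(z)g\|_2\les\eps^{-1/2}\|\hat g\|_\infty$ at these two energies. For $f\in\cS$ we have $\zeta TR_0f=r(L)B_0f+O(\eps^{1-})$ in $X$. Together with \eqref{eq:RT} and \eqref{eq:Rpsi}, this gives
$$
\|\zeta R(z)f-Z(L)f\|_2\les\eps^{\frac12-}.
$$
Apply $P$, and use $\zeta PR=-P$ and $PZ=Z$. We obtain $(Z(L)+P)f=O(\eps^{\frac12-})$, so $Z\equiv-P$ by \eqref{eq:star}.

Now let $\psi=B_0g$ be a resonance, and put $u=R_0(z)g$. By Lemma~\ref{lem:R0},
$$
(H-z)u=V(u-\psi)=\zeta(Lf_1+f_2)+O(\eps^{2-})\quad\text{in }X,
$$
where $f_1=VA_1g$ and $f_2=VB_1g$. Apply $R(z)$ and use \eqref{eq:zR} and \eqref{eq:star}. This gives $\psi=Z(L)(Lf_1+f_2)$ identically in $L$. The constant term at infinity is $\psi=\Pi f_1-Pf_2$. Since $\psi\notin\ell^2$, we conclude that $\Pi\ne0$.
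\end{proof}

\section{Dispersive estimates}\label{sec:disp}

For functions of time and energy we write $\hat k(\lambda)=\int e^{it\lambda}k(t)\,dt$ and $\check m(t)=\frac1{2\pi}\int e^{-it\lambda}m(\lambda)\,d\lambda$. Put
$$
k_{f,x}(t)=\mathbf 1_{t\ge0}\,(e^{-itH_0}f)(x),\qquad\text{so that}\qquad (R_0(\lambda)f)(x)=i\hat k_{f,x}(\lambda).
$$
A term $m(\lambda)R_0f\otimes R_0f'$ in the integrand of \eqref{eq:stone} thus contributes a constant multiple of $k_{f,x}*\check m*k_{f',y}(t)$ to the kernel at $(x,y)$.

The Fourier algebra of an interval $I$ is the Banach algebra with norm
$$
\|k\|_{\cA(I)}=\inf\Big\{\tfrac1{2\pi}\|\hat g\|_{L^1}: g=k\text{ on }I\Big\}.
$$
This norm is invariant under translations and dilations, and
\begin{equation}\label{eq:A}
\sup_I|k|\le\|k\|_{\cA(I)}\les\sup_I|k|+|I|\sup_I|k'| .
\end{equation}
We also set
$$
I_t=[t-t^{1/3},t+t^{1/3}],\qquad \cE_p(t)=\la t\ra^{-1/2}\big(|t-p|+\la t\ra^{1/3}\big)^{-1/2}.
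$$

\begin{defin}
A function $k$ supported in $[0,\infty)$ is \emph{admissible} with constant $C$ if $\|k\|_{\cA(I_t)}\le Ct^{-2/3}$ for $t\ge2$, and $|k(t)|\le\int\cE_p(t)\,d\nu(p)$ for some positive measure $\nu$ on $[0,\infty)$ of mass at most $C$.
\end{defin}

Such a function satisfies
\begin{equation}\label{eq:adm}
|k(t)|\le C\la t\ra^{-2/3},\qquad\int_r^{2r}|k|\les C,\qquad\int_0^r|k|\les C\log(2+r).
\end{equation}
The following facts about the free operator are proved in Section~\ref{sec:tech}.

\begin{prop}\label{prop:free}
\begin{enumerate}
\item[(a)] The function $k_{f,x}$ is admissible with constant $C\|f\|_1$, uniformly in $x$.
\item[(b)] If $\chi\in C_c^\infty(\R)$ is supported close enough to $0$ or to $E$, then $\|e^{-itH_0}\chi(H_0)\|_{1\to\infty}\les\la t\ra^{-5/6}$.
\item[(c)] If $0<\lambda_0<E$ and $\lambda\neq\lambda_0$ is real and close to $\lambda_0$, then
$$
\|R_0(\lambda)f\|_\infty\les\|\la x\ra f\|_1+|L|\sum_{\phi\in\Sigma(\lambda_0)}|\la\phi,f\ra| .
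$$
\item[(d)] $\|e^{-itH_0}\|_{1\to\infty}\gtrsim t^{-2/3}$ for $t\ge2$.
\end{enumerate}
\end{prop}

\subsection{The dispersive estimate at interior energies}

\begin{prop}\label{prop:d1}
Let $0<\lambda_0<E$. If $\chi\in C_c^\infty(\R)$ is supported close enough to $\lambda_0$, then $\|e^{-itH}\chi(H)P_{ac}\|_{1\to\infty}\les t^{-2/3}$ for $t\ge2$.
\end{prop}

\begin{proof}
By Corollary~\ref{cor:spec} and Proposition~\ref{prop:int}(i), the perturbation $V+P$ satisfies \eqref{eq:V}. Replacing $H$ by $H+P$ does not change $e^{-itH}\chi(H)P_{ac}$. So we may assume that $\lambda_0$ is not an eigenvalue, and then $\chi(H)P_{ac}=\chi(H)$. The kernel of $R$ is $O(|L|^3)$ by Proposition~\ref{prop:int}(ii), so we may take $\eps=0$ in \eqref{eq:stone}.

We will write $\chi R$ as a sum of terms of three kinds. In each, $m$ is a scalar multiplier with $|\check m(t)|\les\la t\ra^{-1}\log^{-2}(2+|t|)$, which will follow from Lemma~\ref{lem:mult}(b).
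\begin{enumerate}
\item[(I)] The term $\chi L\,u\otimes u'$ with $u,u'$ bounded. It contributes $O(t^{-1+})$ by Lemma~\ref{lem:mult}(a).
\item[(II)] Terms with one free resolvent, namely $\chi R_0$, $m\,u\otimes R_0f$ and $m\,R_0f\otimes u$, with $u$ bounded and $f\in\ell^1$. They contribute $O(t^{-2/3})$ by the first bound in \eqref{eq:adm}.
\item[(III)] Terms $m\,R_0f\otimes R_0f'$, with $f,f'\in\ell^1$, for which $mR_0f$ and $mR_0f'$ are bounded in $\ell^\infty$ uniformly in $\lambda$. They contribute $O(t^{-2/3})$ by Proposition~\ref{prop:free}(a) and Lemma~\ref{lem:conv}.
\end{enumerate}
Insert the expansion of Proposition~\ref{prop:int}(ii) into \eqref{eq:RT}. The remainder gives
$$
\chi R_0T_1R_0=\sum_{x_1,y_1}\chi(\lambda)T_1(\lambda)(x_1,y_1)\,R_0\delta_{x_1}\otimes R_0\delta_{y_1}.
$$
Since $T_1=O(1/|L|)$, Proposition~\ref{prop:free}(c) shows that each summand is of kind (III). The constants are $O(\la x_1\ra^{1-M}\la y_1\ra^{1-M})$, which is summable.

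To treat $T_0$, choose finitely supported functions $b_\phi$, $\phi\in\Sigma(\lambda_0)$, such that $\la\phi',b_\phi\ra$ is $1$ for $\phi'=\phi$ and $0$ otherwise. Put $\tilde\delta_x=\delta_x-\sum_\phi\phi(x)b_\phi$. By the first identity in \eqref{eq:T0},
$$
T_0=\sum_{x_1,y_1}T_0(x_1,y_1)\,\tilde\delta_{x_1}\otimes\tilde\delta_{y_1}+\sum_\phi\big(T_0\phi\otimes b_\phi+b_\phi\otimes T_0^t\phi\big).
$$
The functions $\tilde\delta_x$ are orthogonal to $\Sigma(\lambda_0)$, so $\|R_0\tilde\delta_x\|_\infty\les\la x\ra$. The first sum therefore gives terms of kind (III) with $m=\chi$, again with summable constants. In each term of the second sum, one factor has the form $g=(H_0-\lambda_0)u$ with $u\in\cS$, and
$$
R_0g\otimes R_0b_\phi=u\otimes R_0b_\phi+\zeta\,R_0u\otimes R_0b_\phi .
$$
These are of kinds (II) and (III), with $m=\chi$ and $m=\zeta\chi$.

Finally, $LT_{-1}$ gives finitely many terms
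$$
L\,R_0g\otimes R_0g'=L\,u\otimes u'+\zeta L\,(R_0u\otimes u'+u\otimes R_0u')+\zeta^2L\,R_0u\otimes R_0u'
$$
with $u,u'\in\cS$. They are of kinds (I), (II) and (III), respectively.
\end{proof}

\subsection{The dispersive estimate at the Dirac energy and the band edges}

At these energies the free waves decay faster than $t^{-2/3}$, so logarithmic losses do no harm.

\begin{prop}\label{prop:d2}
Let $\lambda_0\in\{0,E\}$, and let $\chi\in C_c^\infty(\R)$ be equal to $1$ near $\lambda_0$ and supported close enough to it. Let $t\ge2$. If there is no p-wave resonance at $\lambda_0$, then $\|e^{-itH}\chi(H)P_{ac}\|_{1\to\infty}\les t^{-\frac56+}$. In general,
$$
\Big\|e^{-itH}\chi(H)P_{ac}-\frac{e^{-i\lambda_0t}}{\log t}\,\Pi\Big\|_{1\to\infty}\les\frac1{\log^2t}.
$$
\end{prop}

\begin{proof}
Put $\widetilde T=T-\zeta^{-1}r(L)=\tO(|\zeta|^{0-})$. By \eqref{eq:RT}, \eqref{eq:Rpsi} and Proposition~\ref{prop:edge},
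\begin{equation}\label{eq:dec}
R=\frac{Z(L)}\zeta+R_0-R_0\widetilde TR_0-\sum_ar_a(L)\big[R_0\psi_a\otimes\psi_a'+R_0g_a\otimes R_0\psi_a'\big].
\end{equation}
By Lemma~\ref{lem:mult}(c), the first term contributes
$$
e^{-i\lambda_0t}\big(P+\Pi/\log t\big)+O(\log^{-2}t)
$$
to \eqref{eq:stone}. If there is no resonance, it contributes $e^{-i\lambda_0t}P+O(t^{-N})$. Since $\chi(H)P_{ac}=\chi(H)-P$, it suffices to show that the other terms contribute $O(t^{-\frac56+})$ when there is no resonance, and $O(t^{-\frac14+})$ in general.

By \eqref{eq:Rpsi} and Lemma~\ref{lem:R0}, $R_0\psi_a$ and $R_0\psi_a'$ are $O(|L|)$ at each site. So these terms have only logarithmic singularities, and we may take $\eps=0$. Choose $\tilde\chi$ as in Proposition~\ref{prop:free}(b) with $\tilde\chi\chi=\chi$, and multiply each free resolvent by $\tilde\chi$. This replaces $k_{f,x}$ by $\tilde k_{f,x}=\check{\tilde\chi}*k_{f,x}$. By Proposition~\ref{prop:free}(a), (b), we have for $t\in\R$ and $r\ge1$
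\begin{equation}\label{eq:kt}
|\tilde k_{f,x}(t)|\les\|f\|_1\la t\ra^{-5/6},\qquad\int_{-r}^r|\tilde k_{f,x}|\les\|f\|_1\log(2+r).
\end{equation}

Let $\psi$ satisfy \eqref{eq:symb}, and let $0<\delta\le\frac12$. Split $\hat\psi$ smoothly at $\rho\approx\delta$. The inner part has $L^1$ norm $O(\delta^{2-d})$. By a dyadic decomposition, the outer part is the Fourier transform of a function with $\ell^1$ norm $O(\delta^{-d}|\log\delta|)$, to which \eqref{eq:kt} applies. For $d=0$ we take $\delta=1/(2\la t\ra)$, respectively $\delta=1/(2r)$, and obtain
\begin{equation}\label{eq:kpsi}
|\tilde k_{\psi,x}(t)|\les\la t\ra^{-\frac56+},\qquad\int_{-r}^r|\tilde k_{\psi,x}|\les r^{0+}.
\end{equation}
For $d=1$ we take $\delta\approx\la t\ra^{-5/12}$, and obtain $|\tilde k_{\psi,x}(t)|\les\la t\ra^{-\frac5{12}+}$.

If two functions $k_1,k_2$ obey \eqref{eq:kpsi}, then $|k_1*k_2(t)|\les\la t\ra^{-\frac56+}$. Indeed, the region $|t-s|\ge|s|$ contributes at most
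$$
C\int(\la t\ra+|s|)^{-\frac56+}|k_2(s)|\,ds\les\la t\ra^{-\frac56+},
$$
and the other region is symmetric. If one factor is only $O(\la t\ra^{-\frac5{12}+})$, the pointwise bounds give $|k_1*k_2(t)|\les\la t\ra^{-\frac14+}$.

It remains to convolve with $\check m$, where $m$ is $\chi$, $\chi r_a(L)$ or $\chi\widetilde T(x_1,y_1)$. By Lemma~\ref{lem:mult}(a), $|\check m(t)|\les\la t\ra^{-1+}$, with an additional factor $\la x_1\ra^{-M}\la y_1\ra^{-M}$ in the last case. This convolution costs only $t^{0+}$. When there is no resonance, all the $\psi_a$ and $\psi_a'$ have $d=0$. Both claims follow.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorems~\ref{th:main} and~\ref{th:res}]
The spectral statements are Corollary~\ref{cor:spec}. By taking adjoints we may assume that $t\ge2$. Cover $[-E,E]$ by finitely many of the neighborhoods in Propositions~\ref{prop:d1} and~\ref{prop:d2} and in their counterparts at negative energies. We do this so that each of $0,\pm E$ lies in the closure of its own neighborhood only. Summing over a subordinate partition of unity gives the upper bound in Theorem~\ref{th:main} and the asymptotic formula in Theorem~\ref{th:res}.

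By Proposition~\ref{prop:edge}, $(H-\mu)\Pi_\mu=0$, and $\Pi_\mu\neq0$ exactly when there is a resonance at $\mu$. The nonzero $\Pi_\mu$ are thus linearly independent, which gives the lower bound in Theorem~\ref{th:res}.

For the lower bound in Theorem~\ref{th:main}, translate $x$ and $y$ by $a\in\Lambda_0$ and let $a\to\infty$. The translates of $H$ converge strongly to $H_0$, and $1-P_{ac}$ has finite rank. Hence $[e^{-itH}P_{ac}](x+a,y+a)\to e^{-itH_0}(x,y)$, and Proposition~\ref{prop:free}(d) applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ex}]
At $\lambda_0=0$ the kernel $B_0$ has symbol $\bh^{-1}$, so $B_0(x,y)=0$ when $x$ and $y$ lie in the same sublattice.

For a potential supported at $a$, the function $g$ in Proposition~\ref{prop:edge}(i) is a multiple of $\delta_a$. At $\pm E$ it vanishes because it is orthogonal to $\Sigma(\pm E)$. At $0$ it vanishes because $B_0(a,a)=0$. So there is no resonance.

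For vacancies, let $H=H_\Omega\oplus(E+1)$ on $\ell^2(\Lambda\setminus\Omega)\oplus\ell^2(\Omega)$. Then $V$ has finite support, and decaying solutions vanish on $\Omega$. For such a solution at $\pm E$,
$$
E|\psi(x)|\le\sum_yH_0(x,y)|\psi(y)|\qquad\text{for all }x\in\Lambda,
$$
so $\psi=0$ by the maximum principle. At $0$, the decaying solutions are the functions $B_0g$ with $g$ supported in $\Omega$ and $B_0g=0$ on $\Omega$. If $\Omega$ lies in one sublattice and $a\in\Omega$, then $g=\delta_a$ qualifies. Its Fourier transform does not vanish at the Dirac points, so $B_0\delta_a$ is a resonance.

If $\Omega=\{a,a+e_j\}$, then the matrix of $B_0$ on $\Omega$ is off-diagonal, with entries
$$
B_0(a,a+e_j)=\int_{\T^3}\frac{e^{-i\theta_j}}{\sum_l\gamma_le^{-i\theta_l}}\,\frac{d\theta}{(2\pi)^3}.
$$
Integrate first in $\theta_j$. The result is $\gamma_j^{-1}$ times the normalized measure of the set where $|\sum_{l\ne j}\gamma_le^{i\theta_l}|<\gamma_j$. This is positive by the triangle inequalities. Hence $g=0$, and there is no resonance.
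\end{proof}

\section{Free kernel bounds and integral estimates}\label{sec:tech}

We use the classical bound
\begin{equation}\label{eq:J}
|J_n(s)|\les s^{-1/4}\big(|s-n|+s^{1/3}\big)^{-1/4},\qquad s\ge1,\quad n=0,1,2,\dots
\end{equation}
It follows from van der Corput's lemma applied to Bessel's integral; see \cite{La,Kr} for sharp constants. We need it to hold in the Fourier algebra.

\begin{lemma}\label{lem:bessel}
Let $t$ be large, $S=t^{1/3}$ and $s_0\approx t$. If $I$ is an interval of length $O(S)$ containing $s_0$, then for all $n\ge0$
$$
\|J_n\|_{\cA(I)}\les B:=t^{-1/4}(|s_0-n|+S)^{-1/4}.
$$
\end{lemma}

\begin{proof}
Let $I^*$ be the $S$-neighborhood of $I$. If $n\ge4s_0$, then $J_n$ and $J_n'$ are exponentially small in $n$ on $I^*$, because $|J_n(s)|\le(s/2)^n/n!$. In this case \eqref{eq:A} suffices.

Otherwise let $a$ be a square root of $1-n^2/s_0^2$, real or imaginary, and put $\kappa=|a|+S^{-1}$. On $I^*$ we have $|J_n|\les B$ by \eqref{eq:J}, and Bessel's equation gives
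$$
J_n''+a^2J_n=O\big(t^{-1}|J_n'|+S^{-2}|J_n|\big).
$$
On subintervals of length $1/\kappa$ we have $\sup|J_n'|\les\kappa\sup|J_n|+\kappa^{-1}\sup|J_n''|$. Since $(\kappa t)^{-1}\le S^{-2}$ is small, it follows that $|J_n'|\les\kappa B$ on $I^*$.

Multiply $J_n$ by a smooth cutoff at scale $S$, equal to $1$ on $I$ and supported in $I^*$. The product $f$ satisfies
$$
\|f\|_2\les BS^{1/2},\qquad\|f''+a^2f\|_2\les\kappa BS^{-1/2}.
$$
Let $D(\lambda)=\min_\pm|\lambda\pm a|$. The set $\{D\le1/S\}$ has measure at most $4/S$. Outside it $|\lambda^2-a^2|\gtrsim\kappa D$, and $\int_{D>1/S}D^{-2}d\lambda\les S$. The Cauchy--Schwarz inequality on each of the two sets gives $\|\hat f\|_1\les B$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:free}]
(a) It suffices to treat $K(t)=e^{-itH_0}(x,y)$, and we may take $t$ large. Put $n=x-y$, $\iota=|\sigma(n)|\in\{0,1\}$, and
$$
\Phi(s)=\int_{\T^3}e^{i\theta\cdot n-is\sum_j\gamma_j\cos\theta_j}\frac{d\theta}{(2\pi)^3}=\prod_{j=1}^3(-i)^{|n_j|}J_{|n_j|}(\gamma_js).
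$$
Substitute $\theta=(\xi_1+\alpha,\xi_2+\alpha,\alpha)$ and integrate in $\alpha$. This shows that $\Phi(s)$ is the $(x,y)$ entry of $(-i)^\iota J_\iota(sH_0)$. The identity is a form of Graf's addition theorem, and its diagonal case is familiar from lattice Green functions \cite{Gu}. Sonine's integrals give
$$
\frac{\sin t\lambda}\lambda=\int_0^t\frac{sJ_0(s\lambda)}{\sqrt{t^2-s^2}}\,ds,\qquad\frac{1-\cos t\lambda}\lambda=\int_0^t\frac{tJ_1(s\lambda)}{\sqrt{t^2-s^2}}\,ds .
$$
Even functions of $H_0$ preserve the sublattices and odd ones exchange them. Therefore
\begin{equation}\label{eq:abel}
K(\tau)=\frac{d}{d\tau}\int_0^\tau\frac{s^{1-\iota}\tau^\iota}{\sqrt{\tau^2-s^2}}\,\Phi(s)\,ds .
\end{equation}

Let $\tau\in I_t$. Use smooth cutoffs to split the integral into the regions $\tau-s\le2$, $1\le\tau-s\le3t/4$ and $s\le t/2$. In the first region we substitute $u=\tau-s$ and then differentiate. In the other two we differentiate the weight. The result is
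\begin{multline}\label{eq:split}
K(\tau)=\int_0^2c_1(\tau,u)\Phi'(\tau-u)\,du+\int_0^{3t/4}c_2(\tau,u)\Phi(\tau-u)\,du\\+\int_0^{t/2}c_3(\tau,s)\Phi(s)\,ds,
\end{multline}
where, for $j=0,1$,
$$
|\partial_\tau^jc_1|+|\partial_\tau^jc_2|\les t^{\frac12-j}u^{-1/2}\la u\ra^{-1},\qquad|\partial_\tau^jc_3|\les t^{-1-j}.
$$
By \eqref{eq:A}, the $\cA(I_t)$ norms of the $c_i$ obey the bounds with $j=0$.

Put $S=t^{1/3}$, $p_j=|n_j|/\gamma_j$ and $Q=\prod_j(|t-p_j|+S)$. By Lemma~\ref{lem:bessel}, the algebra property and the identity $2J_n'=J_{n-1}-J_{n+1}$,
$$
\|\Phi\|_{\cA(I_t-u)}+\|\Phi'\|_{\cA(I_t-u)}\les t^{-3/4}(1+u/S)^{3/4}Q^{-1/4},\qquad0\le u\le3t/4 .
$$
We have
$$
\int_0^tu^{-1/2}\la u\ra^{-1}(1+u/S)^{3/4}du\les1+S^{-3/4}t^{1/4}\les1 .
$$
Also, \eqref{eq:J} and H\"older's inequality give $\int_r^{2r}|\Phi|\les r^{-1/2}$ for $r\ge1$, so $\|\Phi\|_{L^1(0,\infty)}\les1$. Thus \eqref{eq:split} yields
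\begin{equation}\label{eq:K}
\|K\|_{\cA(I_t)}\les t^{-1/4}Q^{-1/4}+t^{-1}.
\end{equation}
For suitable signs, $\sum_j\pm\gamma_jp_j=\sigma(n)=O(1)$, whereas $\sum_j\pm\gamma_j\neq0$. Hence $|t-p_j|\gtrsim t$ for at least one $j$. The right side of \eqref{eq:K} is therefore bounded by a multiple of $\cE_0(t)+\sum_j\cE_{p_j}(t)$, and so by a multiple of $t^{-2/3}$. This proves (a).

(b) Let $t$ be large and positive. The kernel in question is $\check\chi*K(t)$, so it also obeys the bound in \eqref{eq:K}. Let $\eta>0$ be small. If $|t-p_j|\ge\eta t$ for two values of $j$, that bound is $O(t^{-5/6})$.

Otherwise there are indices $i\ne j$ with $|n_i|\ge(1-\eta)\gamma_it$ and $|n_j|\ge(1-\eta)\gamma_jt$. Near $\xi=0$, all the $\sin\alpha_l$ are small. Near a Dirac point, the vectors $\gamma_le^{i\alpha_l}$ nearly form a nondegenerate triangle, so $\alpha_i-\alpha_j$ stays away from $\pi\Z$. In both cases
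$$
\min(|\sin\alpha_i|,|\sin\alpha_j|)\le1-2\eta
$$
on the support of $\chi(\pm\omega)$, provided that $\eta$ and this support are small. So one of the three numbers $n_l\mp tv_l$ has size $\gtrsim t$. Their sum is $O(1)$ by \eqref{eq:vel}, and hence the phases $\xi\cdot n'\mp t\omega$ have gradients of size $\gtrsim t$. The Hessian of $\omega$ and the gradients of the band projections are $O(1/\rho)$, which is integrable. One integration by parts gives $O(1/t)$.

(c) Up to an error $O(\|f\|_1)$,
$$
(R_0(\lambda)f)(x)=\int_{\T^2}\frac{e^{i\xi\cdot x'}a(\xi)}{\omega(\xi)-\lambda-i0}\,d\xi .
$$
Here $a$ is supported near $\{\omega=\lambda_0\}$ and $\|a\|_{C^1}\les\|\la x\ra f\|_1$. By \eqref{eq:crit}, $|a(\xi_\phi)|\les|\la\phi,f\ra|$.

Consider first an integral of this form over a bounded region, in which the function playing the role of $\omega$ has bounded derivatives and a gradient of size $\gtrsim1$. It is $O(\|a\|_{C^1})$, uniformly in $x'\in\R^2$ and $\lambda\in\R$. To see this, localize so that one partial derivative is bounded below, freeze the other variable, and factor out the simple zero of the denominator. Then use that $(s\mp i0)^{-1}$ has a bounded Fourier transform, together with \eqref{eq:A}.

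This settles the region away from the saddles. Around a saddle $\xi_\phi$ at energy $\lambda_0$, decompose dyadically down to radius $c|\zeta|^{1/2}$. On the innermost disc $|\omega-\lambda|\gtrsim|\zeta|$, so its contribution is $O(\|a\|_\infty)$. On the annulus of radius $r$, rescale $\xi-\xi_\phi$ by $r$ and $\omega-\lambda_0$ by $r^2$. The previous bound applies and gives $O(|a(\xi_\phi)|+r\|a\|_{C^1})$. There are $O(|L|)$ annuli, and (c) follows.

(d) There is a point $\xi_*$ with $\omega(\xi_*)>0$ at which $\alpha_1=-\alpha_2=\pi/2$ and $\gamma_3\sin\alpha_3=\gamma_2-\gamma_1$. At this point $\nabla v_1=\nabla v_2=0$, so the Hessian of $\omega$ vanishes. Take $\hat f=\beta((\xi-\xi_*)/\delta)\be(\xi)$, where $\beta\ge0$ is a bump function and $\delta=ct^{-1/3}$ with $c$ small. Then $\|f\|_1\les1$. Choose $x\in\Lambda_1$ with $|x'-t\nabla\omega(\xi_*)|\le1$. The phase $\xi\cdot x'-t\omega$ varies by $O(\delta+t\delta^3)$ on the support of $\hat f$, so $|e^{-itH_0}f(x)|\gtrsim\delta^2$.
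\end{proof}

In the next lemma we take $\lambda_0=0$, since a translation in $\lambda$ only multiplies $\check m$ by a phase.

\begin{lemma}\label{lem:mult}
Let $r$ be a scalar rational function with $r(L)=c_0+c_1L^{-1}+O(|L|^{-2})$ at infinity, and let $\chi\in C_c^\infty(\R)$ be supported close enough to $0$.
\begin{enumerate}
\item[(a)] If $m=\chi\cdot\tO(|\zeta|^{0-})$, then $|\check m(t)|\les\la t\ra^{-1+}$.
\item[(b)] If $m=\chi\cdot\big(r(L)+\tO(|\zeta|^{1/2})\big)$, then $|\check m(t)|\les\la t\ra^{-1}\log^{-2}(2+|t|)$.
\item[(c)] If $\chi=1$ near $0$ and $t\ge2$, then
$$
\frac1{2\pi i}\lim_{\eps\to0^+}\int e^{-it\lambda}\chi(\lambda)\frac{r(\log(\lambda+i\eps))}{\lambda+i\eps}\,d\lambda=-c_0+\frac{c_1}{\log t}+O(\log^{-2}t).
$$
If $r$ is constant, the error is $O(t^{-N})$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $t$ is large and positive; negative times in (a) and (b) are handled identically. For (a), estimate the region $|\zeta|<1/t$ directly and integrate by parts twice in its complement.

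In (b), $m$ is continuous and $|m^{(j)}|\les|\zeta|^{-j}|L|^{-2}$ for $j=1,2$. The values of $L$ at $\pm\zeta$ differ by $i\pi$, so $|m(\zeta)-m(-\zeta)|\les|L|^{-2}$. Integrate by parts once, which gains a factor $1/t$. The remaining integral satisfies
$$
\Big|\int_{|\zeta|<1/t}e^{-it\zeta}m'\,d\zeta\Big|\le|m(1/t)-m(-1/t)|+t\int_{|\zeta|<1/t}|\zeta m'|\,d\zeta\les\log^{-2}t
$$
and, after a second integration by parts,
$$
\Big|\int_{|\zeta|>1/t}e^{-it\zeta}m'\,d\zeta\Big|\les\frac1t\sum_\pm|m'(\pm1/t)|+\frac1t\int_{|\zeta|>1/t}|m''|\,d\zeta\les\log^{-2}t .
$$

In (c), the constant $r=1$ gives $-1+O(t^{-N})$. So it suffices to show that the function $\tilde r=r(L)-r(-\log t)$ contributes $O(\log^{-2}t)$. Replace the segment $[-1/t,1/t]$ by the upper semicircle and let $\eps\to0$. On the semicircle $\tilde r=O(\log^{-2}t)$. For real $\zeta$ in the support of $\chi$ with $|\zeta|\ge1/t$,
$$
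|\tilde r|+|\zeta\partial_\zeta\tilde r|\les\frac{(1+\log|t\zeta|)^2}{\log^2t}.
$$
One integration by parts finishes the proof.
\end{proof}

The last lemma is where the logarithmic loss is avoided.

\begin{lemma}\label{lem:conv}
Let $k_1,k_2$ be admissible with constant $1$. Suppose that
$$
|\check m(t)|\le\la t\ra^{-1}\log^{-2}(2+|t|),\qquad\|m\hat k_1\|_\infty+\|m\hat k_2\|_\infty\le C_0 .
$$
Then $|k_1*\check m*k_2(t)|\les(1+C_0)\,t^{-2/3}$ for $t\ge2$.
\end{lemma}

\begin{proof}
Put $v_i=\check m*k_i$, $k_i^\flat=k_i\mathbf 1_{[0,t/3]}$ and $k_i^\sharp=k_i-k_i^\flat$. Then
$$
k_1*\check m*k_2=k_1^\sharp*v_2+v_1*k_2^\sharp-k_1^\sharp*\check m*k_2^\sharp+k_1^\flat*\check m*k_2^\flat .
$$
At time $t$, the last term involves $\check m$ only on $[t/3,t]$. By \eqref{eq:adm} it is $O(1/t)$. For the third term, $k_1^\sharp*k_2^\sharp$ vanishes for $s<2t/3$, and for other $s$ it satisfies
$$
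|k_1^\sharp*k_2^\sharp(s)|\les s^{-2/3}\log(2+s/t)\les t^{-2/3}.
$$
Since $\check m\in L^1$, the third term is $O(t^{-2/3})$.

By symmetry it remains to estimate $\int k_1^\sharp(t-s)v_2(s)\,ds$. Let $S=t^{1/3}$, and let $\beta$ be smooth, supported in $[-1,1]$, and equal to $1$ on $[-\frac12,\frac12]$. The function $\beta(s/S)v_2(s)$ has Fourier transform bounded by a multiple of $\|\hat v_2\|_\infty\le C_0$. On its support, $t-s\in I_t$ and $k_1^\sharp(t-s)=k_1(t-s)$. By Parseval's identity,
$$
\Big|\int k_1^\sharp(t-s)\beta(s/S)v_2(s)\,ds\Big|\les C_0\|k_1\|_{\cA(I_t)}\les C_0\,t^{-2/3}.
$$

For $|s|\ge S/2$ we use absolute values. Let $\Delta_r=\{r\le|s|<2r\}$ with $r\ge\frac12$. Split the argument of $k_2$ in $v_2=\check m*k_2$ into $[0,r/4]$, $[r/4,8r]$ and dyadic intervals beyond $8r$. By \eqref{eq:adm},
$$
\int_{\Delta_r}|v_2|\les\frac{\log(2+r)}{\log^2(2+r)}+\|\check m\|_1+\sum_{j\ge3}2^{-j}\les1 .
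$$
Since $k_1^\sharp(t-s)$ vanishes unless $t-s\ge t/3$,
$$
|k_1^\sharp(t-s)|\les t^{-1/2}\int\big(|t-p-s|+S\big)^{-1/2}d\nu(p).
$$
Fix $p$, and let $r$ run over the numbers $2^{j-1}S$, $j\ge0$. For all but four values of $r$, the integrand is $O(r^{-1/2})$ on $\Delta_r$. For those four it is at most $S^{-1/2}$. Summing over $r$ and integrating in $p$ gives $t^{-1/2}S^{-1/2}=t^{-2/3}$.
\end{proof}

\end{document}
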